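\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Zhat}{\widehat{\mathbb Z}}

\title[Balanced presentations without cohomology]{Balanced presentations for fundamental groups of curves over finite fields, without cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shusterman proved that the \'etale fundamental group of a smooth projective curve over a finite field has a finite presentation with no more relations than generators. We deduce this from classical theorems of Grothendieck and Shafarevich by a short argument in elementary group theory. For a curve of genus $g$, we obtain a presentation with $2g+1$ generators and $2g+1$ relations, of the same shape as that of a surface bundle over the circle.
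\end{abstract}

\maketitle

\section{Introduction}

Groups are profinite, homomorphisms and actions are continuous, and generation and presentations are meant topologically. We write $H(\ell)$ for the maximal pro-$\ell$ quotient of a group $H$.

Let $X$ be a connected smooth projective curve over a finite field $k$ of characteristic $p$. Replacing $k$ by the field of constants, we may assume that $\bar X=X_{\bar k}$ is connected. Let $g$ be its genus, and put $G=\pi_1(X)$ and $N=\pi_1(\bar X)$. There is an exact sequence
\[
1\longrightarrow N\longrightarrow G\longrightarrow \Zhat\longrightarrow 1 .
\]
Fix $\tau\in G$ mapping to $1\in\Zhat$.

\begin{theorem}\label{main}
The group $G$ has a finite presentation with as many relations as generators. More precisely, let $a_1,\dots,a_n$ generate $N$; one can take $n=2g$. Then there are elements $r,w_1,\dots,w_n$ of the free profinite group on $x_1,\dots,x_n$ such that $x_i\mapsto a_i$, $t\mapsto\tau$ defines an isomorphism
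\[
\bigl\langle\, x_1,\dots,x_n,t \bigm| r=1,\ \ tx_it^{-1}=w_i\ \ (1\le i\le n)\,\bigr\rangle
\xrightarrow{\ \sim\ } G .
\]
\end{theorem}

\subsection*{Previous work}
The first sentence is the main theorem of Shusterman \cite[Theorem 1.1]{Shu}. His proof starts from Lubotzky's formula \cite{Lub}, which expresses the number of relations in terms of $H^1(G,M)$ and $H^2(G,M)$ for all simple modules $M$. He estimates these groups using the Lyndon--Hochschild--Serre spectral sequence, Poincar\'e duality for $N$ and for $G$, and the bound $\operatorname{cd}_pN\le1$. The duality statements and this bound come from theorems of Grothendieck and Shafarevich.

Later work goes in two directions. Finite presentability was extended to higher dimension by Esnault, Shusterman and Srinivas \cite{ESS} and by Lara, Srinivas and Stix \cite{LSS}. Relation counts for other Galois groups of global fields were obtained by Liu \cite{Liu}, Luo \cite{Luo} and Willyard \cite{Wil}. These results also rest on Lubotzky's cohomological method or on extensions of it. I know of no earlier proof of Shusterman's theorem that avoids that method.

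\subsection*{What is new}
We use the theorems of Grothendieck and Shafarevich, the former for punctured curves, and drop the rest of this apparatus. There is no formula for the number of relations, no cohomology, no spectral sequence and no duality. Instead we construct the relators and check directly that they suffice. The deepest group-theoretic result used is Sylow's theorem. As far as I know, the form of the presentation in Theorem~\ref{main} is also new.

The argument has two steps. First, puncturing $\bar X$ shows that $N$ is a retract of a one-relator group $\langle x_1,\dots,x_n\mid r\rangle$. Passing to the retract would normally cost $n$ further relations, and adjoining $\tau$ another $n$. The second step, which is the main point, shows that the first $n$ are unnecessary. The reason is that \emph{a closed subgroup of a profinite group is never conjugate to a proper subgroup of itself}.

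The ingredients have precedents. The first step uses the projectivity of the tame fundamental group of an affine curve. This is \cite[Theorem 1.2]{ESS}, where it is proved using cohomological dimension. We prove it in full: Section~\ref{input} follows the geometric reduction in \cite{ESS}, and Lemma~\ref{split} combines the Frattini argument with Wielandt's transversal method for Gasch\"utz's complement theorem (see \cite[\S3.3]{KS}). The second step is a profinite relative of Mather's mapping torus trick \cite{Mat}. It runs in the opposite direction to a result of Grunewald, Jaikin-Zapirain, Pinto and Zalesskii \cite[\S5]{GJPZ}, who show that the mapping torus of an endomorphism of a finitely generated free profinite group is a semidirect product of a projective group with $\Zhat$.

Sections \ref{input}--\ref{proof} contain the whole proof. The appendix, which is not needed for Theorem~\ref{main}, gives an elementary proof of Shusterman's further observation that the count is optimal when $g\ge1$. We do not reprove his supplementary results on coherence and on arbitrary generating sets of $G$.

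\section{The classical input}\label{input}

Let $Y$ be a connected smooth projective curve of genus $g_Y$ over $\bar k$, and let $S$ be a nonempty finite set of closed points of $Y$. We use three facts.
\begin{enumerate}
\item[(A)] The group $\pi_1(Y)$ is generated by $2g_Y$ elements (Grothendieck \cite[X, Th\'eor\`eme 2.6]{SGA1}).
\item[(B)] For each prime $\ell\ne p$, the group $\pi_1(Y\smallsetminus S)(\ell)$ is a free pro-$\ell$ group (Grothendieck \cite[XIII, Corollaire 2.12]{SGA1}).
\item[(C)] The group $\pi_1(Y)(p)$ is a free pro-$p$ group (Shafarevich \cite[Theorem 2]{Sha}).
\end{enumerate}

Choose any closed point $\infty$ of $\bar X$; it need not be defined over $k$. Let $P$ be the tame fundamental group of $\bar X\smallsetminus\{\infty\}$. This is the Galois group of the maximal extension of $\bar k(\bar X)$ that is unramified outside $\infty$ and tame at $\infty$. The kernel of the natural surjection
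\[
\rho\colon P\longrightarrow N
\]
is generated by the inertia groups above $\infty$. These are conjugate to one another and, by tameness, procyclic. Hence \emph{$\ker\rho$ is normally generated by a single element $c$}.

Moreover, \emph{$V(\ell)$ is free pro-$\ell$ for every open subgroup $V\le P$ and every prime $\ell$}. Indeed, let $Y\to\bar X$ be the cover corresponding to $V$, and let $S$ be the fibre over $\infty$. Since ramification indices multiply in towers, $V$ is the tame fundamental group of $Y\smallsetminus S$. For $\ell\ne p$, every Galois $\ell$-cover is tame, so $V(\ell)=\pi_1(Y\smallsetminus S)(\ell)$ and (B) applies. A tame Galois $p$-cover is unramified, so $V(p)=\pi_1(Y)(p)$ and (C) applies.

\section{A splitting lemma}

\begin{lemma}\label{split}
Let $P$ be a profinite group such that $V(\ell)$ is free pro-$\ell$ for every open $V\le P$ and every prime $\ell$. Then every surjection $f\colon E\to P$ of profinite groups splits.
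\end{lemma}

\begin{proof}
By compactness and Zorn's lemma, $E$ has a minimal closed subgroup mapping onto $P$. Replace $E$ by this subgroup. We show that $K=\ker f$ is now trivial. Observe that
\begin{equation}\tag{$*$}
\text{a finite $E$-set on which $K$ acts transitively is a single point,}
\end{equation}
because a point stabilizer maps onto $P$, and so equals $E$.

Suppose $K\ne1$. Choose a finite quotient $E\to\bar E$, $e\mapsto\bar e$, of least order in which the image $M$ of $K$ is nontrivial. Then $M$ is a minimal normal subgroup of $\bar E$. Let $\ell$ be a prime dividing $|M|$. By Sylow's theorem and $(*)$, $M$ has only one Sylow $\ell$-subgroup. This subgroup and its centre are nontrivial and normal in $\bar E$, so both equal $M$. Thus $M$ is an abelian $\ell$-group.

Let $L\supseteq M$ be a Sylow $\ell$-subgroup of $\bar E$. Let $E_1$ be its preimage in $E$, and put $V=f(E_1)=E_1/K$, an open subgroup of $P$. The natural map $V\to L/M$ factors through the free pro-$\ell$ group $V(\ell)$, so it lifts to a homomorphism $\beta\colon V\to L$. The open subgroup
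\[
D=\{e\in E_1:\ \bar e=\beta(f(e))\}
\]
satisfies $K\cap D=\ker(K\to M)$. It also satisfies $KD=E_1$, since $\bar e$ and $\beta(f(e))$ agree modulo $M$ for every $e\in E_1$. Therefore $K$ acts on $E/D$ through a free action of $M$. The number of orbits is $m=[E:E_1]$, which is prime to $\ell$.

Call a subset of $E/D$ a \emph{transversal} if it meets each $M$-orbit exactly once. The group $E$ permutes the transversals. Given transversals $T,T'$ and $\omega\in T$, let $\mu_\omega\in M$ be the unique element with $\mu_\omega\omega\in T'$, and put $T'/T=\prod_{\omega\in T}\mu_\omega$. Since $M$ is abelian, for $e\in E$ and $\mu\in M$ we have
\[
(T''/T')(T'/T)=T''/T,\qquad
eT'/eT=\bar e\,(T'/T)\,\bar e^{-1},\qquad
\mu T/T=\mu^m .
\]
So ``$T'/T=1$'' is an $E$-invariant equivalence relation, and $T'$ is equivalent to $\mu T$ exactly when $\mu^m=T'/T$. This equation has a unique solution $\mu\in M$, because $\ell\nmid m$. The equivalence classes thus form an $E$-set with $|M|>1$ points on which $K$ is transitive. This contradicts $(*)$.
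\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

By (A), the group $N$ can be generated by $2g$ elements. Let $a_1,\dots,a_n$ be any generators of $N$. Let $F$ be the free profinite group on $x_1,\dots,x_n$, and define $\pi\colon F\to N$ by $x_i\mapsto a_i$.

\subsection*{The relators}
By Section~\ref{input} and Lemma~\ref{split}, the surjection $F\times_NP\to P$ splits. In other words, there is a homomorphism
\[
s\colon P\to F\qquad\text{with}\qquad \pi s=\rho .
\]
Choose $b_i\in P$ with $\rho(b_i)=\tau a_i\tau^{-1}$, and set
\[
r=s(c),\qquad w_i=s(b_i).
\]
Let $\Gamma$ be the group presented in Theorem~\ref{main}, and let $j\colon F\to\Gamma$ be the natural map. Since $\pi(r)=1$ and $\pi(w_i)=\tau a_i\tau^{-1}$, the assignment $x_i\mapsto a_i$, $t\mapsto\tau$ defines a surjection $\theta\colon\Gamma\to G$ with $\theta j=\pi$.

\subsection*{They suffice}
Consider the closed subgroups $A=j(F)$ and $B=js(P)$ of $\Gamma$. The relation $r=1$ says that $js$ kills $c$, hence all of $\ker\rho$. As $\theta js=\rho$, it follows that $\theta$ is injective on $B$.

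The other $n$ relations give
\[
tAt^{-1}\subseteq B\subseteq A .
\]
In every finite quotient of $\Gamma$, the images of $tAt^{-1}$ and $A$ have the same order, so they coincide. A closed subgroup is determined by its images in the finite quotients. Hence
\[
tAt^{-1}=B=A .
\]
Since $A$ and $t$ generate $\Gamma$, every element of $\Gamma$ therefore has the form $bt^z$ with $b\in B$ and $z\in\Zhat$. Suppose that $\theta(bt^z)=1$. Projecting to $G/N=\Zhat$ gives $z=0$, and then $b=1$ because $\theta$ is injective on $B$. So $\theta$ is an isomorphism. \qed

\appendix
\section{The count is optimal}

For $g=0$ we have $G=\Zhat$, and the single relation can be dropped. For $g\ge1$, Shusterman \cite{Shu} uses Poincar\'e duality to show that no saving is possible. This too has an elementary proof. It uses Grothendieck's theorem \cite[XIII, Corollaire 2.12]{SGA1} that, for $\ell\ne p$, the pro-$\ell$ group $N(\ell)$ is presented by $2g$ generators and the one relator $[x_1,x_2]\cdots[x_{2g-1},x_{2g}]$.

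\begin{proposition}
If $g\ge1$ and $G$ has a presentation with $u$ generators and $v$ relators, then $v\ge u$.
\end{proposition}

\begin{proof}
Fix an odd prime $\ell\ne p$. For a finitely generated group $H$, let $H^\flat$ be its largest quotient of exponent dividing $\ell$ and nilpotency class at most $2$. If $F_d$ is free of rank $d$, the commutator subgroup of $F_d^\flat$ is central and is an $\mathbb F_\ell$-vector space with basis $[x_i,x_j]$, $i<j$.

Choose $h\ge1$ such that $\tau^h$ acts trivially on the finite group $N^\flat$, and let $H\le G$ be the preimage of $h\Zhat$. Then $H^\flat=N^\flat\times\mathbb Z/\ell$. So $H^\flat$ needs exactly $d=2g+1$ generators, and its commutator subgroup has dimension
\[
\binom{2g}{2}-1=\binom d2-d .
\]

By Reidemeister--Schreier, $H$ has a presentation with $u'=h(u-1)+1$ generators and $v'=hv$ relators. Thus $H^\flat$ is the quotient of $F_{u'}^\flat$ by $v'$ relators. A relator outside the commutator subgroup belongs to a basis of the relatively free group $F_{u'}^\flat$, and can be deleted together with that basis element. After $u'-d$ such deletions, $H^\flat$ is the quotient of $F_d^\flat$ by $v'-u'+d$ relators, all in the commutator subgroup. They are central, so by the displayed formula they span a subspace of dimension $d$. Hence $v'\ge u'$. This says $hv>h(u-1)$, so $v\ge u$.
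\end{proof}

\end{document}
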